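\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\II}{I\!I}
\newcommand{\St}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Optimal Bound on Noise Sensitivity\\ in Terms of Influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini, Kalai and Schramm proved that an event in the discrete cube is
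noise sensitive when the sum of the squares of its influences is small. We
find the best quantitative form of their theorem, up to a universal constant.

Suppose that this sum is at most $w$, and put $L=\log(e/w)$ and
$\theta=(1-\rho)/(1+\rho)$. The largest possible covariance between the
occurrences of the event at two $\rho$-correlated inputs has order
$$
\min\{1,\rho L\}\,w^{\theta}\,(1+\theta^3L)^{-1/(1+\rho)},
$$
uniformly in $w\in(0,1]$ and $\rho\in(0,1)$. The exponent $\theta$ was known
before. The main step is to show that no set is more stable, beyond a
universal factor, than a high-dimensional Hamming ball of the same measure.
We also determine the order of the largest possible Fourier weight on each
level below $(1/2-\epsilon)L$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Noise sensitivity --- two examples}

Give $\Omega_n=\{-1,1\}^n$ the uniform measure $\P$. A pair $(x,y)$ is
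{\bf $\rho$-correlated} if $x$ is uniform and $y$ is obtained from $x$ by
flipping each bit independently with probability $(1-\rho)/2$. For
$f:\Omega_n\to\R$ put
$$
\St_\rho(f)=\operatorname{Cov}\bigl(f(x),f(y)\bigr).
$$
We identify an event $\A$ with its indicator $\chi_\A$. A sequence of events
is {\bf noise sensitive} if $\St_\rho$ tends to zero along it for every fixed
$\rho\in(0,1)$. This notion is due to Benjamini, Kalai and Schramm
\cite{BKS}. Their quantity ${\rm VAR}(\A,\epsilon)$ is $\St_\rho(\A)$ with
$\rho=(1-2\epsilon)^2$, and their sensitivity gauge $\phi(\A,\epsilon)$ is at
most its cube root \cite[Prop.~2.2]{BKS}.

The standard example is tribes. Take $2^k$ disjoint blocks of $k$ bits, and
ask whether some block consists of ones only. For fixed $\rho$ the covariance
has order $((1+\rho)/2)^k$, so this event is noise sensitive.

Our second example also uses many disjoint blocks, but the blocks are very
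long. Let $z$ be the normalized sum of the bits in a block. The block earns
the reward $e^{a(z-t)}$ if $z>t$, and nothing otherwise. The event is that the
total reward exceeds its mean. It will turn out that, for suitable $a$ and
$t$, these events are essentially the most stable ones that their influences
allow.

\subsection{Influences of variables}

Let $\partial_jf$ be half the difference between the values of $f$ at $x_j=1$
and at $x_j=-1$. The {\bf influence} of the $j$-th bit is
$I_j(f)=2\|\partial_jf\|_1$. For an event, this is the probability that the
bit is pivotal. Write
$$
\II(f)=\sum_jI_j(f)^2,\qquad W(f)=\tfrac14\II(f)=\sum_j\|\partial_jf\|_1^2.
$$
The main theorem of \cite{BKS} says that $\II(\A_m)\to0$ implies noise
sensitivity. How large can $\St_\rho(\A)$ be when $\II(\A)\le w$?

Keller and Kindler \cite{KK} proved a bound of the form $Cw^{c(1-\rho)}$, and
Eldan and Gross \cite{EG} gained a factor of the variance. The best bound we
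know of is due to van Handel (see \cite{Ro} and \cite[Section~2.1]{CD}):
\begin{equation}\label{e.vh}
\St_\rho(f)\le\var(f)^{1-\theta}\,W(f)^\theta,\qquad
\theta=\theta(\rho):=\frac{1-\rho}{1+\rho}.
\end{equation}
Caravenna and Donadini \cite{CD} showed that the exponent $\theta$ cannot be
increased.

For $w\in(0,1]$ and $\rho\in(0,1)$ define
$$
L=\log\frac ew,\qquad
\Psi_\rho(w)=\frac{\min\{1,\rho L\}\;w^\theta}{(1+\theta^3L)^{1/(1+\rho)}}.
$$

\begin{thm}\label{t.main}
There are universal constants $c,C>0$ such that the following holds for all
$w\in(0,1]$ and $\rho\in(0,1)$.
\begin{enumerate}
\item If $f:\Omega_n\to\R$ satisfies $\var(f)\le1$ and $W(f)\le w$, then
$$\St_\rho(f)\le C\,\Psi_\rho(w).$$
In particular, this bound holds for every event $\A$ with $\II(\A)\le w$.
\item There is a monotone event $\A$, in some $\Omega_n$, with
$1/3\le\P[\A]\le2/3$ and $\II(\A)\le w$, such that
$$\St_\rho(\A)\ge c\,\Psi_\rho(w).$$
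\end{enumerate}
\end{thm}

By scaling, the first part says that
\begin{equation}\label{e.hom}
\St_\rho(f)\le C\var(f)\,\Psi_\rho\bigl(W(f)/\var(f)\bigr)
\qquad\text{if }0<W(f)\le\var(f).
\end{equation}
For fixed $\rho$, the true order is thus
$w^\theta(\log(1/w))^{-1/(1+\rho)}$, which improves \eqref{e.vh} by an
unbounded factor. The theorem also exhibits a transition at small noise. For
$\rho\ge1/2$, the bound $w^\theta$ has the right order if and only if
$1-\rho=O(L^{-1/3})$.

\subsection{Small sets}

Hypercontractivity shows that a set $\A$ of measure $\mu$ satisfies
$\P[x\in\A,\,y\in\A]\le\mu^{2/(1+\rho)}$; see \cite{KKL} and
\cite[Chapter~9]{OD}. In Gauss space half-spaces are extremal \cite{Bor}, and
they fall short of this bound by a power of $\log(1/\mu)$. The Gaussian bound
is known to hold on the cube, up to an additive error, for sets with small
influences \cite{MOO}. We need a multiplicative estimate that holds for all
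sets.

\begin{thm}\label{t.sse}
There is a universal $c>0$ such that for all $\rho\in(0,1)$ and all
$\A\subset\Omega_n$ with $\P[\A]=\mu\in(0,1)$,
\begin{equation}\label{e.sse}
\P[x\in\A,\ y\in\A]\le\mu^{2/(1+\rho)}
\Bigl(1+c\,\theta\log\frac1\mu\Bigr)^{-\rho/(1+\rho)}.
\end{equation}
For Hamming balls $\{\sum_jx_j>t\sqrt n\}$ whose measure tends to $\mu$ as
$n\to\infty$, the limit of the left side is at least a universal multiple of
the right side.
\end{thm}

\subsection{Fourier-Walsh levels}

Write $f=\sum_S\hat f(S)\prod_{j\in S}x_j$ and
$W_k(f)=\sum_{|S|=k}\hat f(S)^2$. Then
$\St_\rho(f)=\sum_{k\ge1}\rho^kW_k(f)$. The proof in \cite{BKS} rests on the
estimate $W_k\le C_k\,\II\,\log^{k-1}(1/\II)$, which extends a lemma of
Talagrand \cite{Ta}. An explicit $C_k$ was given in \cite{KK}. We obtain the
optimal form of this estimate. Let $\He_k$ be the monic Hermite polynomials
for the standard Gaussian measure.

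\begin{thm}\label{t.lev}
Let $0<\gamma<1/4$, $t\ge2$ and $w=te^{-t^2/2}$. If $\var(f)\le1$ and
$W(f)\le w$, then
$$
W_k(f)\le C_\gamma\,w\,\frac{\He_{k-1}(t)^2}{k!}\qquad
\text{for all }1\le k\le\gamma t^2.
$$
There is a monotone event $\A$ with $\II(\A)\le w$ that satisfies the reverse
inequality, with a universal positive constant, for all these $k$ at once.
\end{thm}

For $k\le t$ this saves a factor of order $\sqrt k$ over \cite{KK}.

\subsection{Some related work}

Theorem~\ref{t.sse} is proved by induction from a two-point inequality, in the
manner of Bobkov \cite{Bob}. De, Mossel and Neeman \cite{DMN} ran such an
induction with Borell's Gaussian function, and paid an error term that is
controlled by the influences. We use a different function, for which the
two-point inequality holds exactly. A logarithmic gain of a similar kind, at
the endpoint $L^1$, is the subject of Talagrand's convolution conjecture; see
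\cite{EL,LGF,Sh}. Those results are not used here.

The idea of applying hypercontractivity to the functions $\partial_jf$ and
summing over $j$ goes back to \cite{KKL} and \cite{BKS}. The examples in
\cite{CD} are variants of tribes. Ours use rewards of unequal sizes, which
accounts for the term $\theta^3$.

Theorem~\ref{t.lev} also uses Weissler's complex hypercontractivity
\cite{We}. This tool was recently applied to level inequalities by Chang, Li,
Wang and Wang \cite{CLWW}. When $k=O(t^2/\log t)$ it suffices for our argument
by itself, and we claim no priority in that range. For larger $k$ we combine
it with Theorem~\ref{t.sse}.

\subsection{The structure of this paper}

Section~\ref{s.two} contains the two-point inequality and the proof of
\eqref{e.sse}. The upper bound in Theorem~\ref{t.main} is derived in
Section~\ref{s.noise}. All the lower bounds are proved in Section~\ref{s.ex}.
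Section~\ref{s.lev} deals with individual levels, and Section~\ref{s.prob}
lists some questions that we leave open.

Unless stated otherwise, $c$, $C$ and the constants implicit in $O(\cdot)$ and
$\asymp$ are positive and universal. We always write
$$
r=\frac1{1+\rho}=\frac{1+\theta}2,\qquad \kappa=1-\theta=2\rho r=2(1-r).
$$
Note that $1/2<r<1$, that $\rho\le\kappa\le2\rho$, and that
$\theta=r(1-\rho)$.

\section{A two-point inequality}\label{s.two}

Until the last proof of this section, $(x,y)$ is a $\rho$-correlated pair of
single bits. For $\alpha,\beta\in[-1,1]$ put
\begin{gather*}
m=\frac{\alpha+\beta}2,\qquad d=\frac{\alpha-\beta}2,\qquad
\KK=\theta(\alpha^4+\beta^4)+(\alpha^2+\beta^2)d^2,\\
\EE=1-\E\bigl[(1+\alpha x)^r(1+\beta y)^r\bigr].
\end{gather*}
Hypercontractivity is the statement $\EE\ge0$. We first measure how much room
it leaves.

\begin{lemma}\label{l.def}
$\EE\ge\kappa r\,d^2+c\rho\,\KK$.
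\end{lemma}

\begin{proof}
Write $(1+ax)^r=p(a)+q(a)x$, and let $N=p^2+\rho q^2$. Then
\begin{equation}\label{e.pq}
1-\EE=p(\alpha)p(\beta)+\rho\,q(\alpha)q(\beta)
\le\frac{N(\alpha)+N(\beta)}2-\frac\rho2\bigl(q(\alpha)-q(\beta)\bigr)^2.
\end{equation}
We have
\begin{align*}
N(a)&=\frac{1+\rho}4\bigl((1+a)^{2r}+(1-a)^{2r}\bigr)
+\frac{1-\rho}2(1-a^2)^r\\
&=1+\sum_{k\ge1}(a_k-b_k)a^{2k},
\end{align*}
where $a_k=\frac{1+\rho}2\binom{2r}{2k}$ and
$b_k=\frac{1-\rho}2\bigl|\binom rk\bigr|$. Here $a_1=b_1=\theta/2$, and
$$
\frac{b_{k+1}}{b_k}=\frac{k-r}{k+1},\qquad
\frac{a_{k+1}}{a_k}=\frac{k-r}{k+1}\cdot\frac{2k+1-2r}{2k+1}.
$$
Hence $a_k\le b_k$ for all $k$, and $b_2-a_2=\rho\theta r^2/6$. It follows
that $N(a)\le1-\rho\theta a^4/24$.

By the inequality of arithmetic and geometric means,
$$
q'(a)\ge r(1-a^2)^{-(1-r)/2}\ge r(1+\rho a^2/4).
$$
Integration gives
$|q(\alpha)-q(\beta)|\ge2r|d|\bigl(1+\rho(\alpha^2+\beta^2)/24\bigr)$. So
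\eqref{e.pq} yields
$$
\EE\ge\kappa r\,d^2+c\rho\bigl(\theta(\alpha^4+\beta^4)
+\rho(\alpha^2+\beta^2)d^2\bigr).
$$
The lemma follows, because $(\alpha^2+\beta^2)d^2\le\alpha^4+\beta^4$ and
$\rho+\theta\ge1/2$.
\end{proof}

We will spend this room on a slowly varying correction to the function
$(uv)^r$. For $X\in\R$ and $Y\ge20$ define
$$
R=\sqrt{X^2+Y^2},\qquad \ell(X,Y)=Y-R-\tfrac12\log(R+20).
$$
For $|X|$ much smaller than $Y$, the function $e^\ell$ resembles the heat
kernel $Y^{-1/2}e^{-X^2/2Y}$. Unlike the logarithm of the heat kernel, $\ell$
has bounded derivatives. Put $\omega=1-Y/R$ and $\nu=\omega+1/R$, so that
$0<\nu\le2$.

\begin{lemma}\label{l.ell}
The partial derivatives of $\ell$ of orders $1$ to $4$ are bounded, and
\begin{gather}
\ell_X^2+|\ell_Y|+|\ell_{XX}|=O(\nu),\qquad \ell_{XY}=O(\nu^{3/2}),\qquad
\ell_{YY}=O(\nu^2),\label{e.ellb}\\
Q:=2\ell_Y-\ell_X^2-\ell_{XX}\ge\nu^2/4.\label{e.Q}
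\end{gather}
\end{lemma}

\begin{proof}
The derivatives of $R$ of order $k$ are $O(R^{1-k})$, which gives the first
claim. Let $s_0=X/R$, $c_0=Y/R=1-\omega$ and $J(R)=1+\frac1{2(R+20)}$. Then
$s_0^2=2\omega-\omega^2$, and
\begin{gather*}
\ell_X=-Js_0,\qquad \ell_Y=1-Jc_0,\qquad \ell_{XY}=(J/R-J')s_0c_0,\\
\ell_{XX}=-Jc_0^2/R-J's_0^2,\qquad \ell_{YY}=-Js_0^2/R-J'c_0^2.
\end{gather*}
These formulas give \eqref{e.ellb}, and also
$$
Q=\omega^2-(J^2-1-J')s_0^2+\frac{Jc_0^2}R-\frac{c_0}{R+20}.
$$
Now $J^2-1-J'=\frac1{R+20}+\frac3{4(R+20)^2}\le\frac1R$ and
$Jc_0^2\ge1-2\omega$. Since $R\ge20$, we get
$$
Q\ge\omega^2-\frac{4\omega}R+\frac{20}{R(R+20)}
\ge\omega^2-\frac{4\omega}R+\frac{10}{R^2}
\ge\frac{\omega^2}2+\frac2{R^2}\ge\frac{\nu^2}4.\qedhere
$$
\end{proof}

Let $\eta\in(0,1/2]$. For $u,v\in(0,2]$ set
$$
B(u,v)=(uv)^r\exp\Bigl\{\kappa\,\ell\Bigl(\eta\log\frac uv,\
21-2\eta^2(1-\rho)\log(uv)\Bigr)\Bigr\}.
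$$
Put $B(u,v)=0$ when $uv=0$. Since $\ell\le0$, the function $B$ is continuous
on $[0,2]^2$.

\begin{prop}\label{p.two}
There is a universal $\eta>0$ such that for all $\rho\in(0,1)$,
$u,v\in[0,1]$ and $\alpha,\beta\in[-1,1]$,
$$
\E\,B\bigl(u(1+\alpha x),\,v(1+\beta y)\bigr)\le B(u,v).
$$
\end{prop}

\begin{proof}
The constants in this proof do not depend on $\eta$. By continuity we may
assume that $u,v>0$ and $|\alpha|,|\beta|<1$. Let $(X,Y)$ be the argument of
$\ell$ in $B(u,v)$. For $\xi\in\R$ and $\tau\le\log4$ put
$$
G(\xi,\tau)=\exp\bigl\{\kappa\,\ell(X+\eta\xi,\ Y-2\eta^2(1-\rho)\tau)
-\kappa\,\ell(X,Y)\bigr\}.
$$
By Lemma~\ref{l.ell}, for $1\le i+j\le4$,
\begin{equation}\label{e.G}
|\log G|\le C\rho\eta(|\xi|+|\tau|),\qquad
|\partial_\xi^i\partial_\tau^jG|\le C\rho\eta\,\theta^{\min\{j,1\}}\,G.
\end{equation}
Define
$$
\psi(a,b)=e^{r\tau}\bigl(G(\xi,\tau)-1\bigr),\quad\text{where }
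\xi=\log\frac{1+a}{1+b},\ \ \tau=\log\bigl((1+a)(1+b)\bigr).
$$
After division by $B(u,v)$, the claim becomes
$$
P:=\E\,\psi(\alpha x,\beta y)\le\EE.
$$

\medskip\noindent
{\it Small steps: the quadratic part.}
Suppose first that $|\alpha|,|\beta|\le1/2$. Let $\psi_2$ be the homogeneous
quadratic part of the Taylor series of $\psi$ at the origin. With the
derivatives of $G$ taken at $(0,0)$,
\begin{align*}
\psi_2(a,b)={}&\bigl(\tfrac\theta2G_\xi+G_{\xi\tau}\bigr)(a^2-b^2)
+G_\tau\bigl(r(a+b)^2-\tfrac12(a^2+b^2)\bigr)\\
&+\tfrac12G_{\xi\xi}(a-b)^2+\tfrac12G_{\tau\tau}(a+b)^2.
\end{align*}
Since $\E(\alpha x\pm\beta y)^2=2(1\pm\rho)m^2+2(1\mp\rho)d^2$, the quantity
$P_2:=\E\,\psi_2(\alpha x,\beta y)$ equals
\begin{multline*}
\bigl[G_\tau+(1-\rho)G_{\xi\xi}+(1+\rho)G_{\tau\tau}\bigr]m^2
+\bigl[2\theta G_\xi+4G_{\xi\tau}\bigr]md\\
+\bigl[(2\theta-1)G_\tau+(1+\rho)G_{\xi\xi}+(1-\rho)G_{\tau\tau}\bigr]d^2.
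\end{multline*}
Evaluate $\nu$, $Q$ and the derivatives of $\ell$ at $(X,Y)$. By
\eqref{e.ellb},
\begin{gather*}
G_\xi=\kappa\eta\ell_X,\qquad G_\tau=-2\kappa\eta^2(1-\rho)\ell_Y,\qquad
G_{\xi\xi}=\kappa\eta^2(\ell_{XX}+\kappa\ell_X^2),\\
G_{\xi\tau}=O\bigl(\kappa\eta^3(1-\rho)\nu^{3/2}\bigr),\qquad
G_{\tau\tau}=O\bigl(\kappa\eta^4(1-\rho)\nu^2\bigr).
\end{gather*}
Therefore $\kappa rd^2-P_2=\kappa(A_1m^2-2A_2md+A_3d^2)$, where
\begin{align*}
A_1&=\eta^2(1-\rho)\bigl(Q+\theta\ell_X^2+O(\eta^2\nu^2)\bigr),\\
A_2&=\eta(1-\rho)\bigl(r\ell_X+O(\eta^2\nu^{3/2})\bigr),\\
A_3&=r+O(\eta^2\nu).
\end{align*}
Because $\theta=r(1-\rho)$, the terms $r\theta\ell_X^2$ and
$(1-\rho)r^2\ell_X^2$ cancel in the discriminant. Using $Q=O(\nu)$ and
$\ell_X^2=O(\nu)$ in the error terms, we find
$$
A_1A_3-A_2^2=\eta^2(1-\rho)\bigl(rQ+O(\eta^2\nu^2)\bigr).
$$
For small $\eta$ this is positive, by \eqref{e.Q}, and so is $A_3$. Hence
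\begin{equation}\label{e.P2}
P_2\le\kappa r\,d^2.
\end{equation}

\medskip\noindent
{\it Small steps: the remainder.}
Let $\RR(a,b)=\frac12\bigl(\psi(a,b)+\psi(-a,-b)\bigr)-\psi_2(a,b)$. Since
$(-x,-y)$ has the same law as $(x,y)$,
$$
P-P_2=\frac{1+\rho}2\,\RR(\alpha,\beta)+\frac{1-\rho}2\,\RR(\alpha,-\beta).
$$
The derivatives of $\RR$ of order at most three vanish at the origin. By
\eqref{e.G}, its fourth derivatives are $O(\rho\eta)$ on $[-1/2,1/2]^2$. Thus
the second term is $O(\rho\eta\theta(\alpha^4+\beta^4))$, and
$$
\RR(\alpha,\beta)=\RR(m,m)+d\,(\partial_a-\partial_b)\RR(m,m)
+O\bigl(\rho\eta(\alpha^2+\beta^2)d^2\bigr).
$$
On the diagonal we gain a factor $\theta$. Indeed,
\begin{align*}
\psi(m,m)&=(1+m)^{2r}\bigl(G(0,2\log(1+m))-1\bigr),\\
(\partial_a-\partial_b)\psi(m,m)&=2(1+m)^\theta\,G_\xi(0,2\log(1+m)).
\end{align*}
By \eqref{e.G}, the fourth derivative in $m$ of the first function and the
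third derivative of the second are $O(\rho\eta\theta)$ for $|m|\le1/2$. It
follows that $\RR(m,m)=O(\rho\eta\theta m^4)$ and
$(\partial_a-\partial_b)\RR(m,m)=O(\rho\eta\theta|m|^3)$. Altogether,
$|P-P_2|\le C\rho\eta\KK$. With \eqref{e.P2} and Lemma~\ref{l.def}, this gives
$P\le\EE$ when $\eta$ is small.

\medskip\noindent
{\it Large steps.}
Now suppose that $\max\{|\alpha|,|\beta|\}>1/2$. Then $\EE\ge c\rho\theta$, by
Lemma~\ref{l.def}. Let $U=1+\alpha x$, $V=1+\beta y$, $\xi=\log(U/V)$ and
$\tau=\log(UV)$. As $U,V\le2$, both $|\xi|$ and $|\tau|$ are at most
$2\log4-\tau$. So for small $\eta$, \eqref{e.G} gives
$$
e^{r\tau}|G(\xi,\tau)-G(\xi,0)|
\le C\rho\eta\theta\,|\tau|\,e^{r\tau+C\eta(|\xi|+|\tau|)}\le C\rho\eta\theta.
$$
Write $g_0=G_\xi(0,0)=O(\rho\eta)$. Since
$|\xi-r^{-1}\sinh(r\xi)|\le C\sinh^2(r\xi/2)$, for small $\eta$ we also have
$$
G(\xi,0)-1\le g_0\xi+C\rho\eta\,\xi^2e^{C\eta|\xi|}
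\le\frac{g_0}r\sinh(r\xi)+C\rho\eta\sinh^2(r\xi/2).
$$
Multiply this by $e^{r\tau}=(UV)^r$ and add the previous estimate:
$$
\psi(\alpha x,\beta y)\le\frac{g_0}{2r}\bigl(U^{2r}-V^{2r}\bigr)
+C\rho\eta\bigl((U^r-V^r)^2+\theta\bigr).
$$
Now $1\le\E U^{2r}\le2^\theta\,\E U\le1+\theta$, and likewise for $V$. Hence
$|\E(U^{2r}-V^{2r})|\le\theta$ and $\E(U^r-V^r)^2\le2\theta+2\EE$. We conclude
that $P\le C\rho\eta(\theta+\EE)\le C'\eta\,\EE$, and this is at most $\EE$
when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of \eqref{e.sse}]
Let $(x,y)$ be $\rho$-correlated in $\Omega_n$, and put
$$
u_k=\P[x\in\A\mid x_1,\dots,x_k],\qquad v_k=\P[y\in\A\mid y_1,\dots,y_k].
$$
Then $u_k=u_{k-1}(1+\alpha x_k)$ and $v_k=v_{k-1}(1+\beta y_k)$, where
$\alpha,\beta\in[-1,1]$ are determined by the first $k-1$ pairs of bits. By
Proposition~\ref{p.two}, $B(u_k,v_k)$ is a supermartingale. Therefore
$$
B(1,1)\,\P[x\in\A,\ y\in\A]\le B(\mu,\mu).
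$$
Finally,
$B(\mu,\mu)=\mu^{2r}\bigl(41+4\eta^2(1-\rho)\log(1/\mu)\bigr)^{-\kappa/2}$ and
$B(1,1)=41^{-\kappa/2}$. So \eqref{e.sse} holds with $c=4\eta^2/41$.
\end{proof}

\section{Sensitivity to noise}\label{s.noise}

For $z\in\mathbb C$, let $T_z$ be the operator that multiplies $\hat h(S)$ by
$z^{|S|}$. For $\rho\in[0,1]$ it is an averaging operator, and
$$
\E[h(x)h(y)]=\langle h,T_\rho h\rangle=\|T_{\sqrt\rho}h\|_2^2.
$$
The Bonami--Beckner inequality \cite{Bo,Be} states that
$\|T_{\sqrt\rho}h\|_2\le\|h\|_{1+\rho}$.

We first extend \eqref{e.sse} from sets to functions. It is here that $\theta$
turns into $\theta^3$.

\begin{lemma}\label{l.fun}
For all $h:\Omega_n\to\R$, $\rho\in(0,1)$ and $\delta\in(0,1]$,
$$
\langle h,T_\rho h\rangle\le C\,\delta^\theta
\Bigl(1+\theta^3\log\frac1\delta\Bigr)^{-\kappa/2}
\Bigl(\|h\|_2^2+\frac{\|h\|_1^2}\delta\Bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $h\ge0$ and that the last factor equals $\delta$. Then
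$\E[h+h^2]\le2\delta$. Since $h^{1+\rho}\le h+h^2$, the Bonami--Beckner
inequality gives
\begin{equation}\label{e.crude}
\|T_{\sqrt\rho}h\|_2^2\le(2\delta)^{1+\theta}.
\end{equation}
This proves the lemma for $\delta=1$, so let $\delta<1$.

Put $\mu_\lambda=\P[h>\lambda]$ and
$\Gamma(\mu)=(1+c\theta\log(1/\mu))^{-1/2}$, with $c$ as in \eqref{e.sse} and
$\Gamma(0)=0$. Then
$\int_0^\infty(1+2\lambda)\mu_\lambda\,d\lambda\le2\delta$. Write $h$ as the
integral of the indicators of its level sets. By \eqref{e.sse} and H\"older's
inequality,
$$
\|T_{\sqrt\rho}h\|_2\le\int_0^\infty\mu_\lambda^r\,\Gamma(\mu_\lambda)^{1-r}
\,d\lambda\le(2\delta)^rM^{1-r},
$$
where $M=\int_0^\infty(1+2\lambda)^{-1/\rho}\,\Gamma(\mu_\lambda)\,d\lambda$.
For $\lambda\ge\sqrt\delta$, Markov's inequality gives
$\mu_\lambda\le\sqrt\delta$. Hence
$$
M\le\sqrt\delta+\frac\rho{2(1-\rho)}\,\Gamma(\sqrt\delta)
\le C\Bigl(\theta^3\log\frac1\delta\Bigr)^{-1/2}.
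$$
Thus
$\|T_{\sqrt\rho}h\|_2^2\le C\delta^{1+\theta}
(\theta^3\log(1/\delta))^{-\kappa/2}$. Together with \eqref{e.crude}, this
proves the lemma.
\end{proof}

Let $f$ satisfy $\var(f)\le1$ and $W(f)\le w$. Define
$$
D(z)=\sum_{k\ge1}kW_k(f)z^{k-1},\qquad s=e^{-1/L},\qquad
h_j=T_{\sqrt s}\,\partial_jf.
$$
Then $D(sz)=\sum_j\langle h_j,T_zh_j\rangle$. Since
$ks^{k-1}\le1/(1-s)\le2L$, and $T_{\sqrt s}$ contracts $L^1$,
\begin{equation}\label{e.hj}
\sum_j\|h_j\|_2^2=D(s)\le2L,\qquad \sum_j\|h_j\|_1^2\le w.
\end{equation}

\begin{lemma}\label{l.D}
For every $\rho\in(0,1)$,
$$D(s\rho)\le CL\,w^\theta(1+\theta^3L)^{-(1+\theta)/2}.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.fun} to each $h_j$ with $\delta=w/L$, and sum over $j$.
Since $\log(1/\delta)\ge L-1$, \eqref{e.hj} gives
$$
D(s\rho)\le CL\,w^\theta L^{-\theta}(1+\theta^3L)^{-(1-\theta)/2}.
$$
It remains to note that $L\ge(1+\theta^3L)/2$.
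\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, part 1]
We have $-2\le\theta'(\rho)\le-1/2$, and the factor
$(1+\theta^3L)^{-(1+\theta)/2}$ decreases in $\theta$. Also
$w^a\le e^{1-aL}$ for $a\in[0,1]$. So Lemma~\ref{l.D} gives, for every
$\rho\in(0,1)$,
\begin{align}
\St_{s\rho}(f)&=s\int_0^\rho D(s\rho')\,d\rho'\nonumber\\
&\le\frac{Cw^\theta}{(1+\theta^3L)^{(1+\theta)/2}}
\int_0^\rho Le^{-L(\rho-\rho')/2}\,d\rho'\le C\,\Psi_\rho(w).\label{e.srho}
\end{align}
We now remove the factor $s$.

If $\rho\ge s$, then $\theta\le1/L$ and $\rho\ge1/e$. In this case
$\Psi_\rho(w)\ge c$, while $\St_\rho(f)\le1$.

If $\rho<s$, apply \eqref{e.srho} with $\rho/s$ in place of $\rho$. This
substitution multiplies $\rho$ by at most $e$, and decreases $\theta$ by at
most $2/L$. It therefore changes $w^\theta$ by a factor at most $e^2$, the
base $1+\theta^3L$ by a factor at most $7$, and the exponent $(1+\theta)/2$ by
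at most $1/L$. Since $(1+L)^{1/L}\le e$, we get
$\Psi_{\rho/s}(w)\le C\Psi_\rho(w)$, as required.

For an event $\A$, take $f=2\chi_\A$. It has $\var(f)\le1$ and
$W(f)=\II(\A)$.
\end{proof}

\section{Majority of rewards}\label{s.ex}

Let $Z,Z'$ be standard Gaussians with correlation $\rho$, and let $\varphi$ be
the standard Gaussian density. For $g:\R\to\R$, write $\var(g)$ for the
variance of $g(Z)$, and put
$$
W_k(g)=\frac{\E[g(Z)\He_k(Z)]^2}{k!},\qquad
\St_\rho(g)=\operatorname{Cov}\bigl(g(Z),g(Z')\bigr)
=\sum_{k\ge1}\rho^kW_k(g).
$$

\begin{lemma}\label{l.tr}
Let $g$ be nondecreasing and nonconstant, with at most exponential growth.
There are monotone events $\A_i$ such that $\P[\A_i]\to1/2$ and, for all
$k\ge1$ and $\rho\in(0,1)$,
\begin{gather*}
\lim_i\II(\A_i)=\frac2\pi\,\frac{W_1(g)}{\var(g)},\qquad
\liminf_iW_k(\A_i)\ge\frac{W_k(g)}{2\pi\var(g)},\\
\liminf_i\St_\rho(\A_i)\ge\frac{\St_\rho(g)}{2\pi\var(g)}.
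\end{gather*}
\end{lemma}

\begin{proof}
Let $g_n(x)=g(n^{-1/2}\sum_jx_j)$ on $\Omega_n$. The function $g$ is
continuous almost everywhere, and the normalized sums are uniformly
sub-Gaussian. So the central limit theorem gives
$\St_\rho(g_n)\to\St_\rho(g)$ for every $\rho\in[0,1]$. In particular
$\var(g_n)\to\var(g)$. By the continuity theorem for generating functions,
$W_k(g_n)\to W_k(g)$ for each $k$.

Fix a large $n$, and take independent blocks $x^1,\dots,x^N\in\Omega_n$. Let
$\A$ be the monotone event $\sum_i(g_n(x^i)-\E g_n)>0$, and let
$F=2\chi_\A-1$. Put $U_k=N^{-1/2}\sum_ig_n^{=k}(x^i)$, where $g_n^{=k}$ is the
level $k$ part of $g_n$. Then $U_k$ lies on level $k$, and
$\|U_k\|_2^2=W_k(g_n)$. As $N\to\infty$, the two-dimensional central limit
theorem gives $\P[\A]\to1/2$ and
$$
\E[FU_k]\to\sqrt{2/\pi}\;W_k(g_n)\big/\sqrt{\var(g_n)}.
$$
By Cauchy--Schwarz,
$\liminf_NW_k(F)\ge\frac2\pi W_k(g_n)/\var(g_n)$. For $k=1$ this value is the
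limit, since by symmetry the first level of $F$ is a multiple of $U_1$.
Moreover $\II(\A)=W_1(F)$, because $\A$ is monotone.

A diagonal argument now gives the events $\A_i$. The claim about $\St_\rho$
follows from Fatou's lemma.
\end{proof}

We use the rewards $g_{a,t}(z)=e^{a(z-t)}\chi_{\{z>t\}}$.

\begin{lemma}\label{l.gauss}
Let $t\ge1$, $0\le a<rt$ and $b=1/(1+rt-a)$. Then
$$
\E[g_{a,t}(Z)g_{a,t}(Z')]\ge c\,\varphi(t)^{1+\theta}\,b\,
\min\{1,b/\sqrt\theta\}.
$$
\end{lemma}

\begin{proof}
Substituting $Z=t+u$ and $Z'=t+v$, we see that the left side equals
$$
\frac{e^{-rt^2}}{2\pi\sqrt{1-\rho^2}}\iint_{u,v>0}
\exp\Bigl(-(rt-a)(u+v)-\frac{(u-v)^2}{2(1-\rho^2)}-ruv\Bigr)\,du\,dv.
$$
We have $\theta\le1-\rho^2\le4\theta$. On the region where $u,v\le b$ and
$|u-v|\le\sqrt\theta$, the integrand is at least $e^{-4}$. This region has
area at least $cb\min\{b,\sqrt\theta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, part 2]
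Let $t\ge1$ and $g=g_{a,t}$ with $a=(1-r)t$. Then $b=1/(1+\theta t)$. Since
$g(Z)$ vanishes with probability at least $1/2$,
$$
\var(g)\asymp\E g(Z)^2=\varphi(t)\int_0^\infty e^{-\theta tu-u^2/2}\,du
\asymp b\,\varphi(t).
$$
Also
$$
t\,\E g(Z)\le\E[Zg(Z)]=\varphi(t)\int_0^\infty(t+u)e^{-rtu-u^2/2}\,du
\le6\varphi(t).
$$
Hence $W_1(g)/\var(g)\le K\varphi(t)(1+\theta t)$ for a universal $K$, which
we take to be at least $5$. The right side exceeds $1$ at $t=1$ and tends to
zero as $t\to\infty$. So we can choose $t\ge1$ with
$$
K\varphi(t)(1+\theta t)=w.
$$
Then $t^2\asymp L$. The events of Lemma~\ref{l.tr} satisfy $\II(\A_i)\le w$
for large $i$, and it remains to show that
$\St_\rho(g)\ge c\Psi_\rho(w)\var(g)$.

We have $\St_\rho(g)\ge\rho W_1(g)\ge\rho t^2(\E g(Z))^2$. Since
$\E[g(Z)g(Z')]=\St_\rho(g)+(\E g(Z))^2$, it follows that
$$
\St_\rho(g)\ge\tfrac12\min\{1,\rho t^2\}\,\E[g(Z)g(Z')].
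$$
Note that $\sqrt\theta/b=\sqrt\theta(1+\theta t)\le1+\theta^{3/2}t$. This
inequality and $\theta^\theta\ge c$ give
$\varphi(t)^\theta\ge cw^\theta(1+\theta^{3/2}t)^{-\theta}$. By
Lemma~\ref{l.gauss},
$$
\frac{\St_\rho(g)}{\var(g)}
\ge c\min\{1,\rho t^2\}\,\frac{\varphi(t)^\theta}{1+\theta^{3/2}t}
\ge c\min\{1,\rho t^2\}\,\frac{w^\theta}{(1+\theta^{3/2}t)^{1+\theta}}
\ge c\,\Psi_\rho(w).\qedhere
$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.sse}]
Let $\mu=\P[Z>t]$. The limit in question is $\Lambda=\P[Z>t,\,Z'>t]$. If
$t\le1$, then $\Lambda\ge\mu^2\ge c$, which is enough. If $t>1$, apply
Lemma~\ref{l.gauss} with $a=0$. Using $\varphi(t)\ge t\mu$ and
$t^2\le2\log(1/\mu)$, we get
$$
\Lambda\ge\frac{c\,\mu^{1+\theta}t^\theta}{1+t\sqrt\theta}
\ge c\,\mu^{1+\theta}(1+t\sqrt\theta)^{-\kappa}
\ge c\,\mu^{1+\theta}\Bigl(1+\theta\log\frac1\mu\Bigr)^{-\kappa/2}.\qedhere
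$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.lev}]
Take $g=g_{0,t}$. Then $W_k(g)=\varphi(t)^2\He_{k-1}(t)^2/k!$. For $t\ge2$,
the bounds $\frac t{1+t^2}\varphi(t)\le\P[Z>t]\le\varphi(t)/t$ give
$$
t\varphi(t)\le\varphi(t)^2/\var(g)\le2t\varphi(t).
$$
Since $t\varphi(t)=w/\sqrt{2\pi}$ and only finitely many $k$ are involved, the
event $\A_i$ of Lemma~\ref{l.tr} has the required properties for large $i$.
\end{proof}

\begin{rem}
For fixed $\rho$, the bound \eqref{e.hom} is also sharp for events of small
probability. Let $\A$ be the union of $N$ independent copies of an event
$\mathcal B$ of measure $\mu$, where $N\mu\le1/2$. Then $\var(\A)\asymp N\mu$,
$\II(\A)=N(1-\mu)^{2N-2}\II(\mathcal B)\asymp N\II(\mathcal B)$, and
$$
\St_\rho(\A)=\bigl((1-\mu)^2+\St_\rho(\mathcal B)\bigr)^N-(1-\mu)^{2N}
\ge cN\St_\rho(\mathcal B).
$$
Let $\mathcal B$ be a high-dimensional Hamming ball, with $\mu$ small in terms
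of $\rho$. Then $\II(\mathcal B)\asymp\mu^2\log(1/\mu)$, and by
Theorem~\ref{t.sse}, $\St_\rho(\mathcal B)$ has order
$\mu^{1+\theta}(\log(1/\mu))^{-\kappa/2}$. So the two sides of \eqref{e.hom}
agree up to a factor depending only on $\rho$.
\end{rem}

\section{The weight on a single level}\label{s.lev}

In this section constants may depend on $\gamma$. We keep the notation $D$,
$s$ and $h_j$ of Section~\ref{s.noise}, now with $w=te^{-t^2/2}$, so that
$L\asymp t^2$. For complex $z$ write $\theta(z)=(1-z)/(1+z)$. We need the
following theorem \cite{We}; see also \cite[Section~1]{IN}.

\begin{lemma}[Weissler]\label{l.we}
Let $1<p\le2\le q<\infty$, and let $z\in\mathbb C$ satisfy
$|p-2-z^2(q-2)|\le p-q|z|^2$. Then $\|T_zh\|_q\le\|h\|_p$ for every function
$h$ on $\Omega_n$.
\end{lemma}

\begin{lemma}\label{l.cx}
Let $\rho_0<1$. For $|z|\le\rho_0$ with $\re z\ge0$,
$$
|D(\pm sz)|\le C\,t^{1+C|\im z|}\exp\bigl(-\tfrac12t^2\re\theta(z)\bigr),
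$$
where $C$ depends only on $\rho_0$.
\end{lemma}

\begin{proof}
Put $\rho_1=(1+\rho_0)/2$ and
$\Phi(z)=t^{-1}e^{\theta(z)t^2/2}D(\pm sz)$, with either choice of sign. Since
$D$ has nonnegative coefficients, Lemma~\ref{l.D} gives $|\Phi|\le C$ on
$[0,\rho_1]$.

Now let $0<|z|<1$ and $\re z\ge0$. Put $\zeta=\re\theta(z)\in(0,1)$ and
$$
p=\frac2{1+\zeta}=\frac{|1+z|^2}{1+\re z},\qquad q=\frac p{p-1}.
$$
The condition of Lemma~\ref{l.we} holds for $\pm z$ with equality, both sides
being $\frac{p(2-p)}{p-1}\re z$. By H\"older's inequality and \eqref{e.hj},
$$
|D(\pm sz)|\le\sum_j\|h_j\|_p^2
\le\sum_j\|h_j\|_1^{2\zeta}\|h_j\|_2^{2(1-\zeta)}\le w^\zeta(2L)^{1-\zeta}.
$$
Since $1-\zeta=2\re\frac z{1+z}\le2|z|$, this shows that
$|\Phi(z)|\le Ct^{2|z|}$.

Consider the quarter disc $\{|z|<\rho_1,\ \re z>0,\ \im z>0\}$, and on it the
bounded harmonic function
$$
H(z)=\arg\frac{\rho_1+z}{\rho_1-z}
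=\arctan\frac{2\rho_1\im z}{\rho_1^2-|z|^2}.
$$
It vanishes on the real side, and is at least $|z|$ on the imaginary side and
on the arc. The function $\log|\Phi|-2H\log t$ is subharmonic and bounded
above. Its boundary values are at most $C$, except possibly at the corner
$\rho_1$. By the maximum principle, $|\Phi|\le Ct^{2H}$ throughout. For
$|z|\le\rho_0$ we have $H(z)\le C\im z$. The lower quarter disc is handled by
complex conjugation.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t.lev}]
Given $1\le k\le\gamma t^2$, choose $\rho$ so that
$\theta=\theta(\rho)=\sqrt{1-4k/t^2}$. Then $k=\rho t^2/(1+\rho)^2$, and
$\rho\le\rho_0$ for some $\rho_0<1$ depending only on $\gamma$. For
$|\omega|\le\pi/2$,
$$
\re\theta(\rho e^{i\omega})=\frac{1-\rho^2}{1+2\rho\cos\omega+\rho^2}
\ge\theta+c\rho\omega^2.
$$
By Lemma~\ref{l.cx},
$$
|D(\pm s\rho e^{i\omega})|
\le Cte^{-\theta t^2/2}\,e^{-c\rho t^2\omega^2+C\rho|\omega|\log t}
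\le C'te^{-\theta t^2/2}\,e^{-c'k\omega^2}.
$$
Apply Cauchy's formula to $D$ on the circle of radius $s\rho$. It gives
$kW_k(f)\le C(s\rho)^{1-k}\,te^{-\theta t^2/2}/\sqrt k$. As $s^{-k}\le C$ and
$\rho\le4k/t^2$, we obtain
\begin{equation}\label{e.Wk}
W_k(f)\le C\,\frac{\rho^{-k}e^{-\theta t^2/2}}{t\sqrt k}.
\end{equation}

It remains to compare this with the Hermite polynomial. For $0\le u\le k$, let
$\lambda(u)=(t+\sqrt{t^2-4u})/2$. This function is decreasing, and
$\lambda(t-\lambda)=u$. The recurrence
$\He_{j+1}(t)=t\He_j(t)-j\He_{j-1}(t)$ and induction give
$\He_{j+1}(t)/\He_j(t)\ge\lambda(j)$ for $0\le j\le k$. Therefore
$$
\log\bigl(t\He_{k-1}(t)\bigr)\ge\int_0^k\log\lambda(u)\,du
=k\log\lambda(k)+\tfrac12\bigl(t-\lambda(k)\bigr)^2.
$$
Here $\lambda(k)=t(1+\theta)/2$. So $\lambda(k)^2/k=1/\rho$ and
$k+(t-\lambda(k))^2=(1-\theta)t^2/2$. Using $k!\le e\sqrt k\,(k/e)^k$, we get
$$
w\,\frac{\He_{k-1}(t)^2}{k!}\ge\frac{\rho^{-k}e^{-\theta t^2/2}}{e\,t\sqrt k}.
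$$
Together with \eqref{e.Wk}, this proves the theorem.
\end{proof}

\section{Some problems}\label{s.prob}

Our bounds have the right order, but the method does not identify the
constants.

\begin{prob}
Fix $\rho$, and let $\mu\to0$. Is the supremum of $\P[x\in\A,\,y\in\A]$ over
sets of measure at most $\mu$ asymptotically equal to the value for a Gaussian
half-space of measure $\mu$?
\end{prob}

Theorem~\ref{t.main} settles the order of ${\rm VAR}(\A,\epsilon)$. For the
gauge of \cite{BKS} it gives
$\phi(\A,\epsilon)\le C\,\Psi_{(1-2\epsilon)^2}(w)^{1/3}$ when $\II(\A)\le w$,
and we do not claim that the cube root is optimal.

\begin{prob}
Find the order of the largest possible $\phi(\A,\epsilon)$ when
$\II(\A)\le w$.
\end{prob}

The proof of Proposition~\ref{p.two} uses the symmetry of the bits to cancel
the terms of third order, so it does not apply to biased bits.

\begin{prob}
What is the analog of $\Psi_\rho$ for the $p$-biased measure?
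\end{prob}

\end{document}
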